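\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Mean}{Mean}

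\title{Even Optimally Lipschitz Selectors can Fail\\ to Chase Nested Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selector picks a point from each compact convex set in $\R^d$, and so defines a memoryless algorithm for nested convex body chasing. The Steiner point is a competitive selector, and it has the least possible Lipschitz constant $L_{d,p}$ for the Hausdorff metric ($p=\infty$) and its $L_p$ analogs. Argue, Gupta and Molinaro showed that for $p>1$ and $d$ large enough, a selector with a larger Lipschitz constant can be non-competitive. We determine all the dimensions and Lipschitz constants for which this happens. Let $d\ge2$ and $1<p\le\infty$. There are non-competitive $L$-Lipschitz selectors for every $L>L_{d,p}$. There are also such selectors for $L=L_{d,p}$, unless $d=2$ or $p=2$; in those cases the Steiner point is the only $L_{d,p}$-Lipschitz selector. Our selectors move $\Omega(T^{\frac{d-1}{d+1}(1-\frac1p)})$ on $T$ nested requests in the unit ball, and we show that no Lipschitz selector has a higher order of growth.
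\end{abstract}

\section{Introduction}

In nested convex body chasing, convex sets $K_1\supseteq K_2\supseteq\cdots$ in $\R^d$ arrive one at a time. An online algorithm starts at the origin, moves into each set when it arrives, and pays the length of its path. It is \emph{competitive} if this cost is always within a fixed factor of the offline optimum. The simplest algorithms move to $s(K_t)$, where $s$ is a \emph{selector}: a map with $s(K)\in K$ for every nonempty compact convex $K$.

The best known selector is the Steiner point. It is competitive \cite{BKLLS}, and no selector has a smaller Lipschitz constant for the Hausdorff metric \cite{PY}. Argue, Gupta and Molinaro \cite{AGM} studied whether Lipschitz continuity by itself forces competitiveness, a question they credit to Bukh. They worked with the $L_p$ distance $D_p$ between support functions, which for $p=\infty$ is the Hausdorff metric. For $p=1$ the answer is yes. For $p>1$, $d>\frac{4p-1}{p-1}$ and $\eps>0$, they built a non-competitive selector that is $(5d+\eps)$-Lipschitz. They also noted that for $p=\infty$ one can get within a constant factor of the least Lipschitz constant.

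This leaves out the dimensions $d\le4$, and more dimensions as $p\to1$. It also leaves open whether a selector that is \emph{as Lipschitz as the Steiner point} has to be competitive. The constant of the Steiner point is
\[
L_{d,p}:=d\Big(\int_{S^{d-1}}|y_1|^q\,d\sigma(y)\Big)^{1/q},\qquad \frac1p+\frac1q=1,
\]
where $\sigma$ is the uniform probability measure. For example, $L_{d,2}=\sqrt d$, $L_{2,\infty}=4/\pi$, and $L_{d,\infty}\sim\sqrt{2d/\pi}$. Our main theorem settles both questions.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p\in(1,\infty]$. There is a non-competitive selector in $\R^d$ that is $L$-Lipschitz with respect to $D_p$ if and only if
\begin{equation}\label{eq:range}
L>L_{d,p},\qquad\text{or}\qquad L=L_{d,p}\ \text{ with }\ d\ge3\ \text{ and }\ p\ne2 .
\end{equation}
If $d=2$ or $p=2$, then the Steiner point is the only $L_{d,p}$-Lipschitz selector.
\end{theorem}

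Thus for the Hausdorff metric, the least Lipschitz constant guarantees competitiveness in the plane, and in no higher dimension. The cases outside the theorem are already understood: if $p=1$ or $d=1$, then $D_p\le2D_1$ and every Lipschitz selector is competitive.

We also find how large the failure can be. Let $\mov_T(s)$ be the worst-case movement of $s$ over $T$ steps of a nested sequence in the unit ball. The analysis in \cite{AGM} rests on the harmonic series and gives $\mov_T(s)=\Omega(\log T)$. The true order is polynomial.

\begin{theorem}\label{thm:rate}
Let $d\ge2$, $p\in(1,\infty]$ and $\gamma:=\frac{d-1}{d+1}\big(1-\frac1p\big)$. Every selector $s$ that is $L$-Lipschitz with respect to $D_p$ has $\mov_T(s)\le16L\,T^\gamma$. Whenever \eqref{eq:range} holds, there is such a selector with $\mov_T(s)\ge c\,T^\gamma$ for all $T\ge1$, where $c=c(d,p,L)>0$. This selector also has infinite movement on a single nested sequence in the unit ball.
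\end{theorem}

We make no attempt to optimize $c$. The proofs have three parts.
\begin{enumerate}
\item Find the largest $D_p$-length of a nested sequence with $T$ steps, and build a Lipschitz function, supported near the unit ball, that oscillates along sequences of that length (Section~\ref{sec:sequences}).
\item Add a small multiple of this function to a selector whose Lipschitz constant is below $L$ near the ball (Section~\ref{sec:selector}). For $L>L_{d,p}$ the Steiner point will do. For $L=L_{d,p}$ we must lower the constant near the ball without raising it anywhere. We do so by pushing the Steiner point along a vector field $V$ with $\dv V\le-|V|^2$, which requires $d\ge3$, and correcting by spherical harmonics of degree three, which requires $p\ne2$.
\item Show that these two requirements are necessary (Section~\ref{sec:rigid}). The hardest case is the Hausdorff metric in the plane.
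\end{enumerate}

\subsection{Related work}

Convex body chasing goes back to Friedman and Linial \cite{FL}. Bubeck, Klartag, Lee, Li and Sellke \cite{BKLLS} proved that the Steiner point is the best selector for the nested problem. Variants of it are $O(d)$-competitive without nesting \cite{AGGT,Sellke}, and Christianson \cite{Chr} recently gave a matching lower bound. Selectors with small movement in other norms are constructed in \cite{MG}. To our knowledge, \cite{AGM} is the strongest earlier result on non-competitive Lipschitz selectors.

For the value and minimality of $L_{d,\infty}$, see \cite{Vitale,PY}. Minimality for other $p$ is a routine extension, which we prove for completeness. We are not aware of earlier work that decides whether the minimizer is unique.

Several of our tools are borrowed. From \cite{AGM} we take the plan of changing a ball on disjoint antipodal caps and modifying the Steiner point by bump functions around the resulting sets. A weighted volume of the parallel body serves as a potential in \cite{BKLLS}. Linearizing a Lipschitz map by averaging goes back to Lindenstrauss \cite{Lin} (see \cite[Chapter~7]{BL}), and invariant means were applied to selectors in \cite{PY}. The Liouville property of the plane in Lemma~\ref{lem:liouville} is classical; see \cite{Miller} for the contrast between $d=2$ and $d\ge3$ for the equation $\dv Y=|Y|^2$.

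\subsection{Definitions and notation}

We fix $d\ge2$ and $p\in(1,\infty]$, and write $L_*:=L_{d,p}$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$ and $p$, apart from any parameter shown as a subscript. We write $|\cdot|$ for the Euclidean norm, $B$ for the closed unit ball, $\|\cdot\|_p$ for the norm of $L_p(\sigma)$, and $x_+:=\max\{x,0\}$.

Let $\cK$ be the family of nonempty compact convex subsets of $\R^d$. For $K\in\cK$ and $y\in S^{d-1}$ put $h_K(y):=\max_{x\in K}\ip xy$, and let
\[
D_p(K,K'):=\|h_K-h_{K'}\|_p .
\]
For maps on $\cK$, ``Lipschitz'' refers to $D_p$ unless another metric is named. We often identify $K$ with $h_K$. The sets $(1-t)K+tK'$, $0\le t\le1$, then form a line segment in $L_p(\sigma)$.

\begin{definition}[Movement]
For a map $s$ from $\cK$ to a Euclidean space, $\mov_T(s)$ is the supremum of $\sum_{t=1}^T|s(K_t)-s(K_{t+1})|$ over all sequences $B\supseteq K_1\supseteq\dots\supseteq K_{T+1}$ in $\cK$. As in \cite{AGM}, a selector is \emph{competitive} if $\sup_T\mov_T(s)<\infty$.
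\end{definition}

The offline optimum of such a sequence is at most $1$, so a non-competitive selector has infinite competitive ratio as an online algorithm.

For $f\in L_1(\sigma)$ let $\st(f):=d\int yf(y)\,d\sigma(y)$. The \emph{Steiner point} of $K$ is $\st(K):=\st(h_K)$. It equals the $\sigma$-average over $y$ of the maximizer of $\ip{\cdot}{y}$ on $K$ \cite{Schneider}. Hence it is a selector, it commutes with translations, and it is $0$ when $K=-K$. For $u\in S^{d-1}$ define the odd functions
\[
\ell_u(y):=d\ip uy,\qquad \phi_u:=\sgn(\ell_u)\,|\ell_u/L_*|^{q-1},
\]
where $\phi_u=\sgn(\ell_u)$ if $q=1$. Then $\phi_u(y)=\phi_y(u)$, and
\begin{equation}\label{eq:phi}
\ip{\st(f)}u=\int\ell_uf\,d\sigma,\qquad\|\ell_u\|_q=L_*,\qquad\|\phi_u\|_p=1,\qquad\st(\phi_u)=L_*u .
\end{equation}
By H\"older's inequality, $\st$ is $L_*$-Lipschitz. It is also $d$-Lipschitz with respect to $D_1$.

\section{Nested sequences with the largest $D_p$ movement}\label{sec:sequences}

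We start with the upper bound, which gives the first assertion of Theorem~\ref{thm:rate}.

\begin{proposition}\label{prop:upper}
If $B\supseteq K_1\supseteq\dots\supseteq K_{T+1}$, then
\[
\sum_{t=1}^TD_1(K_t,K_{t+1})\le1\qquad\text{and}\qquad\sum_{t=1}^TD_p(K_t,K_{t+1})\le16\,T^\gamma .
\]
\end{proposition}

\begin{proof}
As in \cite{BKLLS}, the first sum telescopes to $\int h_{K_1}d\sigma-\int h_{K_{T+1}}d\sigma$. This is at most $1$, since $h_{K_1}\le1$ and $h_K(y)+h_K(-y)\ge0$ for all $K$.

Let $\delta_t:=D_\infty(K_t,K_{t+1})\le2$. Choose $u\in S^{d-1}$ and $x\in K_t$ with $\ip xu=h_{K_{t+1}}(u)+\delta_t$. The cap $\{x+z:z\in B,\ \ip zu>1-\delta_t\}$ lies in $K_t+B$ and misses $K_{t+1}+B$. It contains a cone of height $\delta_t/2$ and base radius $\sqrt{\delta_t/2}$. The caps for different $t$ are disjoint subsets of $2B$, so
\[
\sum_t(\delta_t/2)^{(d+1)/2}\le d\,2^d\,\frac{\vol_d(B^d)}{\vol_{d-1}(B^{d-1})}\le d\,2^{d+1}\le8^{(d+1)/2},
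\]
where $B^k$ is the unit ball of $\R^k$. H\"older's inequality gives $\sum_t\delta_t\le16\,T^{(d-1)/(d+1)}$. Since $D_p\le D_1^{1/p}D_\infty^{1-1/p}$, a second application bounds the $D_p$-length by $(\sum_t\delta_t)^{1-1/p}\le16\,T^\gamma$.
\end{proof}

Next we show that one Lipschitz function attains this order for every $T$.

\begin{proposition}\label{prop:bump}
For each $r\in(0,1]$ there is a $1$-Lipschitz function $b:\cK\to[0,1]$ such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(I)] $b(K)=0$ whenever $D_p(K,B)\ge r$;
\item[(II)] $\mov_T(b)\ge c_rT^\gamma$ for all $T\ge1$;
\item[(III)] $\sum_t|b(K_t)-b(K_{t+1})|=\infty$ for some sequence $B\supseteq K_1\supseteq K_2\supseteq\cdots$.
\end{itemize}
\end{proposition}

The sets we use are balls with spikes of height $\delta$. We remove the spikes one pair at a time, and then repeat on a ball whose radius is smaller by $\delta$. In this way each region of the sphere is used about $r/\delta$ times, where \cite{AGM} uses it once.

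Consider all $n$ for which $\delta=\delta_n:=2^{-n}$ is at most $r/8$. Take a maximal family $u_1,\dots,u_N\in S^{d-1}$ such that the $2N$ points $\pm u_i$ are at mutual distance at least $4\sqrt\delta$. Comparing areas of caps gives $c\,\delta^{-(d-1)/2}\le N\le C\delta^{-(d-1)/2}$. For $0\le k\le N$ put
\[
P_n(\rho,k):=\delta e_1+\conv\big(\rho B\cup\{\pm(\rho+\delta)u_i:i\le k\}\big).
\]
Then $P_n(\rho,k)\supseteq P_n(\rho,k-1)$ and $P_n(\rho,0)\supseteq P_n(\rho-\delta,N)$. Let $\cF_n$ be the chain of all $P_n(\rho,k)$ with $1\le k\le N$ and $\rho\in[1-\frac r2,1-\frac r4]\cap\delta\mathbb Z$, listed in decreasing order. Its members lie in $B$, within Hausdorff distance $5r/8$ of $B$. The shift by $\delta e_1$ keeps different chains apart.

\begin{lemma}\label{lem:separated}
Let $a_n:=c_0\,\delta_n^{1+(d-1)/(2p)}$, where $c_0=c_0(d,p)\in(0,1]$ is small enough. If $P\in\cF_m$ and $P'\in\cF_n$, and these are not the same term of the same chain, then $D_p(P,P')\ge\max\{a_m,a_n\}$.
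\end{lemma}

\begin{proof}
If $m<n$, the Steiner points are $\delta_me_1$ and $\delta_ne_1$. Hence $D_p(P,P')\ge\delta_m/(2L_*)\ge a_m$.

If $m=n$, by nesting it suffices to compare $P_n(\rho,k)$ with $P_n(\rho,k-1)$, where $\frac12\le\rho\le1$. Let $y\in S^{d-1}$ satisfy $|y-u_k|\le\sqrt\delta/2$. Then $|y\pm u_i|\ge2\sqrt\delta$ for $i\ne k$, and so
\[
(\rho+\delta)\ip{u_k}y\ge(\rho+\delta)(1-\tfrac\delta8)\ge\rho+\tfrac\delta2,\qquad
(\rho+\delta)|\ip{u_i}y|\le(\rho+\delta)(1-2\delta)\le\rho .
\]
Thus the support functions differ by at least $\delta/2$ on a set of measure at least $c\,\delta^{(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bump}]
Define
\[
b(K):=\sup_n\ \max\big\{(a_n-D_p(K,P))_+ : P\text{ has odd position in }\cF_n\big\}.
\]
This function is $1$-Lipschitz, and (I) holds because $a_n\le r/8$. By Lemma~\ref{lem:separated}, $b$ alternates between $a_n$ and $0$ along $\cF_n$. The number $T_n$ of steps in $\cF_n$ is within constant factors of $r\delta_n^{-(d+1)/2}$. Hence
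\[
\mov_{T_n}(b)\ge T_na_n\ge c\,r\,\delta_n^{-\frac{d-1}2(1-\frac1p)}\ge c_rT_n^\gamma .
\]
Since $T_{n+1}/T_n$ is bounded and $\mov_T(b)$ is positive and nondecreasing in $T$, we get (II).

For (III), keep only the block of $\cF_n$ in which $\rho-(1-\frac r2)\in[\frac r{2n+1},\frac r{2n}]$. For large $n$ the gap between this interval and the next exceeds $2\delta_n$, so from some $n$ on the blocks join into one nested sequence. The movement of $b$ on the $n$th block is at least $c\,rn^{-2}\delta_n^{-\frac{d-1}2(1-\frac1p)}$, which tends to infinity.
\end{proof}

\section{Constructing the selector}\label{sec:selector}

Throughout this section $L$ satisfies \eqref{eq:range}. Write $h^e(y):=\frac12(h(y)+h(-y))$ for the even part of $h$. For a convex set this is half the width, and it does not change under translation. The following compactness lemma, proved in Appendix~\ref{app:deep}, gives us room to move the Steiner point.

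\begin{lemma}\label{lem:deep}
There are $r_0\in(0,1)$ and $c_1,C_1>0$, depending only on $d$, such that every $K\in\cK$ with $\|h_K^e-1\|_1\le r_0$ satisfies $c_1B\subseteq K-\st(K)\subseteq C_1B$.
\end{lemma}

\subsection{A selector with slack near the ball}

\begin{proposition}\label{prop:slack}
There are a map $s_0:\cK\to\R^d$ and numbers $r\in(0,r_0]$ and $\eta>0$ such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(I)] $|s_0(K)-\st(K)|\le c_1/2$ for all $K$, and $s_0(K)=\st(K)$ if $\|h_K^e-1\|_1>r_0$;
\item[(II)] $s_0$ is $L$-Lipschitz on $\cK$, and $(L-\eta)$-Lipschitz on $\cB:=\{K:D_p(K,B)\le r\}$;
\item[(III)] $s_0$ is Lipschitz with respect to $D_1$.
\end{itemize}
\end{proposition}

If $L>L_*$, take $s_0=\st$. For the rest of this subsection, $L=L_*$, $d\ge3$ and $p\ne2$.

Our first lemma says that, to first order, a perturbation changes the norm of the linear map $\st$ only through its values on the functions $\phi_u$.

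\begin{lemma}\label{lem:smooth}
If $u\in S^{d-1}$ and $\|k\|_\infty\le\tau\le1$, then $\|\ell_u+k\|_q\le L_*+\int k\phi_u\,d\sigma+C\tau^2$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_u$ and $J:=|\ell+k|^q-|\ell|^q-qL_*^{q-1}\phi_uk$. Since $d\ge3$, the random variable $\ell$ has a bounded density. So the set $\{|\ell|\le2\tau\}$ has measure at most $C\tau$, and on it $J\le C\tau^q\le C\tau$. Off this set, $J=0$ if $q=1$. If $q>1$, Taylor's formula gives $J\le C|\ell|^{q-2}\tau^2$ there, and $|\ell|^{q-2}$ is integrable. In both cases
\[
\|\ell+k\|_q^q\le L_*^q+qL_*^{q-1}\int k\phi_u\,d\sigma+C\tau^2 .
\]
Now bound the concave function $x^{1/q}$ by its tangent at $L_*^q$.
\end{proof}

Suppose we replace the Steiner point $v$ by $v+\eps V(v)$. The first-order change in direction $u$ is $\eps L_*\ip{DV(v)u}u$, and a field that decays at infinity cannot make this negative for all $u$ and $v$. The next lemma lets us replace this quantity by its average over $u$, which depends only on $\dv V$. We use the Funk--Hecke formula.

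\begin{fact}[{\cite[Section 3.4]{Groemer}}]\label{fact:FH}
For every bounded measurable $\Phi:[-1,1]\to\R$ and every $j\ge0$ there is a number $\lambda$ such that $\int\Phi(\ip uy)H(y)\,d\sigma(y)=\lambda H(u)$ for all $u\in S^{d-1}$ and all spherical harmonics $H$ of degree $j$.
\end{fact}

\begin{lemma}\label{lem:harmonic}
There is a linear map $M\mapsto Y_M$ from $d\times d$ matrices to $\R^d$-valued spherical harmonics of degree $3$ such that, for all $u\in S^{d-1}$,
\[
\int\ip{Y_M(y)}u\,\phi_u(y)\,d\sigma(y)=L_*\Big(\ip{Mu}u-\frac{\tr M}d\Big).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the number given by Fact~\ref{fact:FH} for the kernel $\phi_u(y)$ and $j=3$. Take $u=e_1$ and $H(y)=y_1^3-\frac3{d+2}|y|^2y_1$. Using $\int|y_1|^{q+2}d\sigma=\frac{q+1}{q+d}\int|y_1|^qd\sigma$, we see that $\lambda$ is a positive multiple of
\[
\frac{q+1}{q+d}-\frac3{d+2}=\frac{(q-2)(d-1)}{(q+d)(d+2)} .
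\]
Since $p\ne2$, we have $\lambda\ne0$. Now put $M':=M+M^\top+(\tr M)I$ and
\[
H_M(y):=\ip{My}y\,y-\frac{|y|^2}{d+2}M'y .
\]
Both terms have Laplacian $2M'y$, so $H_M$ is harmonic. For a unit vector $u$ we have $\ip{H_M(u)}u=\frac d{d+2}\big(\ip{Mu}u-\frac{\tr M}d\big)$. Hence $Y_M:=\frac{(d+2)L_*}{d\lambda}H_M$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slack}]
Let $R\ge1$ be a parameter. For $v\in\R^d$ put $\Lambda:=(R^2+|v|^2)^{1/2}$ and $V(v):=-v/\Lambda^2$. With $C$ independent of $R$,
\begin{equation}\label{eq:V}
|V|\le\Lambda^{-1},\quad|DV|\le C\Lambda^{-2},\quad|D^2V|\le C\Lambda^{-3},\quad\dv V=-\frac d{\Lambda^2}+\frac{2|v|^2}{\Lambda^4}\le-\Lambda^{-2}.
\end{equation}
The last inequality uses $d\ge3$. For $h\in L_2(\sigma)$, let $v:=\st(h)$ and define
\begin{gather*}
W(h):=V(v)-\int Y_{DV(v)}\,h\,d\sigma,\qquad\zeta(h):=\Big(1-\frac{\|h^e-1\|_2^2}{r_0^2}\Big)_+,\\
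s_0(h):=\st(h)+\eps\,\zeta(h)^2\,W(h).
\end{gather*}
We will choose first $R$ and then $\eps>0$. The map $\zeta^2W$ is continuously differentiable on $L_2(\sigma)$, and its derivative vanishes where $\zeta=0$. Fix $h=h_K$ with $\zeta(h)>0$. Then $\|h^e-1\|_1<r_0$, so Lemma~\ref{lem:deep} applies to $K$.

\paragraph{The derivative of $W$.}
Each $Y_M$ is orthogonal to linear functions, and $|h-\ip v\cdot|\le C_1$. Therefore $|\int Y_Mh\,d\sigma|\le C|M|$ for every matrix $M$, and in particular $|W(h)|\le C\Lambda^{-1}$. With $M:=DV(v)$, the derivative of $W$ at $h$ in direction $f$ is
\[
DW[f]=M\st(f)-\int Y_Mf\,d\sigma-\int Y_{D^2V(v)[\st(f)]}\,h\,d\sigma .
\]
By \eqref{eq:V}, the last term has norm at most $C\Lambda^{-3}\|f\|_1$, and $|DW[f]|\le C\Lambda^{-2}\|f\|_1$. Taking $f=\phi_u$ and using \eqref{eq:phi} and Lemma~\ref{lem:harmonic}, we get
\[
\ip{DW[\phi_u]}u\le\frac{L_*}d\tr M+C\Lambda^{-3}\le-\Big(\frac{L_*}d-\frac CR\Big)\Lambda^{-2}.
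\]
Fix $R=R(d,p)$ so large that the right side is at most $-c\Lambda^{-2}$.

\paragraph{The cutoff.}
The derivative of $\zeta^2W$ at $h$ is the linear map
\[
Af=\zeta^2DW[f]-\frac{4\zeta W}{r_0^2}\int(h^e-1)f\,d\sigma .
\]
The function $h^e-1$ is bounded by $C_1+1$. It is also even, while $\phi_u$ is odd, so the second term vanishes for $f=\phi_u$. With $\omega:=\zeta/\Lambda\le1$ we obtain
\begin{equation}\label{eq:A}
|Af|\le C\omega\|f\|_1,\qquad\ip{A\phi_u}u\le-c\,\omega^2\quad\text{for all }u\in S^{d-1}.
\end{equation}

\paragraph{The Lipschitz constant.}
By the first bound in \eqref{eq:A}, $\ip{Af}u=\int k_uf\,d\sigma$ for a function $k_u$ with $\|k_u\|_\infty\le C\omega$. For small $\eps$, Lemma~\ref{lem:smooth} and the second bound give
\[
\|\ell_u+\eps k_u\|_q\le L_*-c\,\eps\omega^2+C\eps^2\omega^2 .
\]
Fix $\eps=\eps(d,p)$ so small that the last term is at most half of $c\,\eps\omega^2$, and that $\eps|W(h)|\le c_1/2$. The second condition gives (I). Since $\ip{Ds_0[f]}u=\int(\ell_u+\eps k_u)f\,d\sigma$ for every $u$, we have
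\begin{equation}\label{eq:gain}
|Ds_0[f]|\le(L_*-c\,\omega^2)\|f\|_p\qquad\text{for all continuous }f .
\end{equation}
This also holds where $\zeta=0$, hence at every support function. Integrating along segments in $\cK$ shows that $s_0$ is $L_*$-Lipschitz. In the same way, the first bound in \eqref{eq:A} gives (III).

Finally, let $r\le r_0$ and $K\in\cB$. Then $\|h_K^e-1\|_1\le r$, so $\|h_K^e-1\|_2^2\le(C_1+1)r$. Also $|\st(K)|\le L_*r$. For small $r$ it follows that $\omega$ is bounded below by a positive constant on $\cB$. As $\cB$ is convex, \eqref{eq:gain} gives the second half of (II).
\end{proof}

\subsection{Adding the oscillation}

We can now prove the ``if'' part of Theorem~\ref{thm:main} and the rest of Theorem~\ref{thm:rate}. Take $s_0,r,\eta$ from Proposition~\ref{prop:slack}, decreasing $\eta$ so that $\eta\le c_1/2$. Take $b$ from Proposition~\ref{prop:bump} for this $r$, and set
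\[
s(K):=s_0(K)+\eta\,b(K)\,e_1 .
\]

\paragraph{Selector.}
If $\|h_K^e-1\|_1>r_0$, then $D_p(K,B)>r$ and $s(K)=\st(K)\in K$. Otherwise $|s(K)-\st(K)|\le c_1$, and $s(K)\in K$ by Lemma~\ref{lem:deep}.

\paragraph{Lipschitz.}
The segment from $K$ to $K'$ meets $\cB$ in a closed, possibly empty, subsegment. On that piece $s$ has Lipschitz constant at most $(L-\eta)+\eta$. On the closures of the other pieces $b=0$, so $s=s_0$ is $L$-Lipschitz there. The lengths of the pieces add up to $D_p(K,K')$, so $s$ is $L$-Lipschitz.

\paragraph{Movement.}
By Proposition~\ref{prop:slack}(III) and Proposition~\ref{prop:upper}, $s_0$ moves at most $C$ on any nested sequence in $B$. Hence $s$ has infinite movement on the sequence of Proposition~\ref{prop:bump}(III), and $\mov_T(s)\ge\eta c_rT^\gamma-C$. Also $\mov_T(s)\ge1$, as one sees by requesting $B$ and then the point of $B$ farthest from $s(B)$. Together these give $\mov_T(s)\ge c_LT^\gamma$ for all $T\ge1$.\qed

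\section{When the Steiner point is the only optimal selector}\label{sec:rigid}

Since the Steiner point is competitive, the following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:rigid}
Let $s$ be an $L$-Lipschitz selector.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(I)] We have $L\ge L_*$.
\item[(II)] If $L=L_*$, and $p=2$ or $d=2$, then $s=\st$.
\end{itemize}
\end{proposition}

Part (II) is quick for $p=2$. Here $L_*^2=d$, and comparing $K$ with a singleton $\{v\}$ gives
\[
|s(K)-v|^2\le d\,D_2(K,\{v\})^2=d\|h_K\|_2^2-2\ip{\st(K)}v+|v|^2 .
\]
So $\ip{\st(K)-s(K)}v$ is bounded above as $v$ ranges over $\R^d$, which forces $s(K)=\st(K)$.

For the remaining claims we differentiate the difference $g:=s-\st$.

\subsection{Linearization}

Call $K$ \emph{smooth} if the $1$-homogeneous extension of $h_K$ is $C^\infty$ away from the origin and its Hessian has rank $d-1$ there. Smooth sets are dense in $\cK$ \cite[Section~3.4]{Schneider}, and they are preserved by invertible affine maps and by Minkowski sums. If $K$ is smooth and $f\in C^\infty(S^{d-1})$, then $h_K+tf$ is a support function for all small $|t|$.

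The next lemma extends a derivative of $s$ from finitely many directions to all directions, with no loss in norm. Its proof, by the standard invariant mean argument, is in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
Let $h_z$, for $z$ in an open subset of $\R^n$, be support functions of smooth sets, with $h_z(y)$ jointly $C^\infty$ in $(z,y)$. For almost every $z$ there is a linear map $A:C^\infty(S^{d-1})\to\R^d$ such that $|Af|\le L\|f\|_p$ for all $f$, and $\partial_{z_i}s(h_z)=A(\partial_{z_i}h_z)$ for all $i$.
\end{lemma}

By the Riesz representation theorems, $Af=\int f\,d\mu$ for an $\R^d$-valued measure $\mu$, which has a density in $L_q(\sigma)$ if $p<\infty$. This formula extends $A$ to bounded Borel functions with the same bound, where for $p=\infty$ we use the supremum of $|f|$. Define
\[
\Delta:=d-\int\ip y{d\mu(y)},\qquad\delta(u):=L_*-\ip{A\phi_u}u\ \ge\ L_*-L .
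\]
By \eqref{eq:phi} we have $\int u\,\phi_u(y)\,d\sigma(u)=L_*y/d$, so Fubini's theorem gives
\begin{equation}\label{eq:average}
\int\delta(u)\,d\sigma(u)=\frac{L_*}d\,\Delta .
\end{equation}
All our families have the form $K_z+v$, with the translation $v\in\R^d$ among the parameters. The derivative of the support function in $v_i$ is $y_i$, so
\begin{equation}\label{eq:div}
\Delta=-\dv_v\,g(K_z+v).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}(I)]
Suppose $L<L_*$. By \eqref{eq:average} and \eqref{eq:div}, the Lipschitz field $v\mapsto g(B+v)$ has divergence at most $-d(1-L/L_*)$ almost everywhere. But $|g(B+v)|\le1$, so this contradicts the divergence theorem on a large ball.
\end{proof}

\subsection{The plane}

From now on $d=2$ and $L=L_*$. Then $0\le\delta(u)\le2L_*$, and so $0\le\Delta\le4$. We will bound averages of $g$ in terms of $\sqrt\Delta$ and apply the following Liouville theorem, proved in Appendix~\ref{app:liouville}.

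\begin{lemma}\label{lem:liouville}
Let $Z\subseteq\R^n$ be bounded and open, and let $g:Z\times\R^2\to\R^2$ be Lipschitz, with $\Delta:=-\dv_vg\ge0$ almost everywhere. Suppose there is a constant $\kappa$ such that
\[
\Big|\int_Zg(z,v)\,dz\Big|^2\le\kappa\int_Z\Delta(z,v)\,dz\qquad\text{for almost every }v .
\]
Then $\Delta=0$ almost everywhere.
\end{lemma}

\begin{lemma}\label{lem:stable}
Let $A$ be as above and let $f\in C^\infty(S^1)$. If $p=\infty$, assume that $f$ is odd. Then $|Af-\st(f)|\le C_f\sqrt\Delta$.
\end{lemma}

\begin{proof}
First let $p<\infty$, and write $Af-\st(f)=\int kf\,d\sigma$ with $k:S^1\to\R^2$. It suffices to show $\|k\|_1\le C\sqrt\Delta$. Fix $u\in S^1$ and $t\in(0,\frac12]$, and put $w:=\sgn(\ip ku\phi_u)$ and $\psi:=(1+tw)\phi_u$. The function $|\phi_u|^p=\ell_u\phi_u/L_*$ has integral $1$, and $(1+tw)^p\le1+ptw+Ct^2$. By concavity of $x^{1/p}$,
\[
L_*\|\psi\|_p\le L_*\Big(1+t\int w|\phi_u|^p\,d\sigma\Big)+Ct^2=\int\ell_u\psi\,d\sigma+Ct^2 .
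\]
On the other hand,
\[
L_*\|\psi\|_p\ge\ip{A\psi}u=\int\ell_u\psi\,d\sigma-\delta(u)+t\int|\ip ku\phi_u|\,d\sigma .
\]
Hence $t\int|\ip ku\phi_u|\,d\sigma\le\delta(u)+Ct^2$. By compactness, $\int|\ip xu\phi_u(y)|\,d\sigma(u)\ge c|x|$ for all $x\in\R^2$ and $y\in S^1$. Averaging over $u$ and using \eqref{eq:average} therefore gives $t\|k\|_1\le C(\Delta+t^2)$. Take $t=\sqrt\Delta/4$, or let $t\to0$ if $\Delta=0$.

Now let $p=\infty$. Since $|A\phi_u|\le L_*$, we have
\[
|A\phi_u-\st(\phi_u)|^2=|A\phi_u-L_*u|^2\le2L_*\delta(u).
\]
In terms of the angle, $f(\theta+\pi)=-f(\theta)$, and so for every $\theta$
\[
f(\theta)=\frac14\int_0^{2\pi}f'(t)\,\sgn\sin(\theta-t)\,dt .
\]
The function $\sgn\sin(\cdot-t)$ is $\phi_u$ for the vector $u$ at angle $t+\frac\pi2$. Apply $A-\st$ under the integral, and use the Cauchy--Schwarz inequality and \eqref{eq:average}.
\end{proof}

For $p=\infty$ we need one more ingredient, which we prove in the next subsection.

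\begin{lemma}\label{lem:symmetric}
If $p=\infty$, then $g(K+v)=0$ for all $v\in\R^2$ and all $K\in\cK$ with $K=-K$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}(II) for $d=2$]
By density it suffices to show that $g(K)=0$ for smooth $K$. Let $K_0:=\{0\}$ if $p<\infty$, and $K_0:=\frac12K+\frac12(-K)$ if $p=\infty$. Then $g(K_0+v)=0$ for all $v$: in the first case because $s$ is a selector, and in the second by Lemma~\ref{lem:symmetric}. The function $f:=h_K-h_{K_0}$ is $C^\infty$, and it is odd if $p=\infty$.

Put $g(t,v):=g((1-t)K_0+tK+v)$. Lemmas~\ref{lem:linear} and~\ref{lem:stable} give $|\partial_tg|\le C_f\sqrt\Delta$ almost everywhere on $(0,1)\times\R^2$. Since $g(0,v)=0$, for almost every $v$ we get
\[
\max_{0\le t\le1}|g(t,v)|^2\le C_f\int_0^1\Delta(t,v)\,dt .
\]
Lemma~\ref{lem:liouville} with $Z=(0,1)$ gives $\Delta=0$. The same inequality then gives $g(1,v)=0$ for almost every $v$, and by continuity $g(K)=0$.
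\end{proof}

\subsection{Symmetric sets under the Hausdorff metric}

Here $d=2$, $p=\infty$ and $L=L_*$. Lemma~\ref{lem:stable} says nothing about even directions, so we look at all linear images of a set at once. Identify $\R^2$ with $\CC$. For $K\in\cK$ with $K\subseteq B$ and for $\alpha,\beta,v\in\CC$, put
\[
K_{\alpha,\beta}:=\{\alpha w+\beta\bar w:w\in K\},\qquad g(\alpha,\beta,v):=g(K_{\alpha,\beta}+v).
\]
This function is Lipschitz on $\CC^3$. Write $\partial_\alpha:=\frac12(\partial_{\re\alpha}-i\partial_{\im\alpha})$, and similarly $\partial_\beta$. Integrals in $d\alpha$ and $d\beta$ are with respect to area. Set
\[
\cE:=\partial_\alpha g-\overline{\partial_\beta g},\qquad\Delta:=-\dv_vg .
\]
The equation $\cE=0$ is a first-order relative of John's ultrahyperbolic equation \cite{John}. We first show that $g$ solves it up to an error $2\sqrt\Delta$, and then that $g$ vanishes on the cone $|\alpha|=|\beta|$.

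\begin{lemma}\label{lem:pde}
We have $|\cE|^2\le4\Delta$ almost everywhere on $\CC^3$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is smooth. Then Lemma~\ref{lem:linear} applies on the set $|\alpha|\ne|\beta|$. Write the resulting complex measure as $d\mu=\nu\,d|\mu|$, with $|\nu(y)|=1$. For each $u\in S^1$, the bound on $A$ gives
\[
\int|\ip u\nu|\,d|\mu|\le L_*=2\int|y_1|\,d\sigma .
\]
Averaging over $u$ shows that $|\mu|(S^1)\le2$. Therefore
\begin{equation}\label{eq:radial}
\int|\nu-y|^2\,d|\mu|=2|\mu|(S^1)-2(2-\Delta)\le2\Delta .
\end{equation}
The support function of $K_{\alpha,\beta}+v$ is $h(y)=\max_{w\in K}\re\big(\bar y(\alpha w+\beta\bar w+v)\big)$. If $w=w(y)$ is the maximizer, then $\partial_\alpha h=\frac12\bar yw$ and $\partial_\beta h=\frac12\bar y\bar w$. Hence
\[
\partial_\alpha s-\overline{\partial_\beta s}=\frac12\int w\,(\bar y\nu-y\bar\nu)\,d|\mu|=i\int w\,\im(\bar y\nu)\,d|\mu| .
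\]
The same formula holds for $\st$, whose measure is $2y\,d\sigma$, and there it gives zero. So the right side equals $\cE$. Since $|w|\le1$ and $|\im(\bar y\nu)|\le|\nu-y|$, the claim follows from \eqref{eq:radial} and the Cauchy--Schwarz inequality.

A general $K$ is a limit of smooth sets contained in $B$. The corresponding functions on $\CC^3$ are uniformly Lipschitz and converge locally uniformly, so their gradients converge weakly in $L_2$ on bounded sets. The inequality $|\cE|^2\le4\Delta$ confines the gradient to a closed convex set, and hence passes to the limit.
\end{proof}

\begin{lemma}\label{lem:segments}
The selector $s$ picks the midpoint of every segment.
\end{lemma}

\begin{proof}
Take $K=[-1,1]$, so that $K_{\alpha,\beta}=[-a,a]$ with $a=\alpha+\beta$. For $g(a,v):=g([-a,a]+v)$, Lemma~\ref{lem:pde} reads $(\im\partial_ag)^2\le\Delta$. Write $a=\rho e^{i\theta}$. Since $s$ is a selector, $g=e^{i\theta}\tau(\rho,\theta,v)$ with $\tau$ real. Then
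\[
\partial_ag=\frac12\Big(\partial_\rho\tau+\frac\tau\rho-\frac i\rho\partial_\theta\tau\Big),\qquad\text{so}\qquad(\partial_\theta\tau)^2\le4\rho^2\Delta .
\]
The points $a$ and $-a$ give the same segment, so $\tau$ changes sign under $\theta\mapsto\theta+\pi$. In particular it has mean zero in $\theta$, and Wirtinger's inequality gives $\int\tau^2d\theta\le\int(\partial_\theta\tau)^2d\theta$. Thus for any disc $Z=\{|a|<R\}$ and almost every $v$,
\[
\int_Z|g|^2\,da\le4R^2\int_Z\Delta\,da .
\]
By Cauchy--Schwarz, Lemma~\ref{lem:liouville} applies. So $\Delta=0$, and hence $g=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:symmetric}]
Let $K=-K\subseteq B$. We show that $g(\alpha,\beta,v)=0$ whenever $|\beta|<|\alpha|$. Taking $\beta=0$ then covers symmetric sets of every size.

When $|\beta|=|\alpha|$, the set $K_{\alpha,\beta}$ is a segment or a point, so $g=0$ by Lemma~\ref{lem:segments}. Hence the function $\tilde g$ that equals $g$ for $|\beta|<|\alpha|$ and $0$ elsewhere is Lipschitz on $\CC^3$, and $|\tilde g|\le C|\alpha|$. For integers $j,k\ge0$ consider the moments
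\[
Q_{j,k}(\alpha,v):=\int_\CC\beta^j\bar\beta^k\,\tilde g(\alpha,\beta,v)\,d\beta .
\]
They are locally Lipschitz. Since $K=-K$, we have $\tilde g(-\alpha,-\beta,v)=\tilde g(\alpha,\beta,v)$. Therefore
\begin{equation}\label{eq:moments}
|Q_{j,k}|\le C|\alpha|^{j+k+3},\qquad Q_{j,k}(-\alpha,v)=(-1)^{j+k}Q_{j,k}(\alpha,v).
\end{equation}
Substitute $\partial_\alpha g=\overline{\partial_\beta g}+\cE$ and integrate by parts in $\beta$. This gives, almost everywhere,
\begin{equation}\label{eq:recursion}
\partial_\alpha Q_{j,k}=-k\,\overline{Q_{k-1,j}}+\int_{|\beta|<|\alpha|}\beta^j\bar\beta^k\,\cE\,d\beta ,
\end{equation}
where the first term is absent if $k=0$.

\paragraph{The error vanishes.}
Fix $R>0$ and let $Z:=\{(\alpha,\beta):|\beta|<|\alpha|<R\}$. The function $R^2/\bar\alpha-\alpha$ vanishes on $|\alpha|=R$ and has modulus at most $R^2/|\alpha|$ inside that circle. Its $\partial_\alpha$-derivative is $-1$ away from the origin. Since $Q_{0,0}=O(|\alpha|^3)$, the origin contributes nothing when we integrate by parts, and
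\[
\int_Zg=\int_{|\alpha|<R}Q_{0,0}\,d\alpha=\int_{|\alpha|<R}\Big(\frac{R^2}{\bar\alpha}-\alpha\Big)\partial_\alpha Q_{0,0}\,d\alpha=\int_Z\Big(\frac{R^2}{\bar\alpha}-\alpha\Big)\cE
\]
for almost every $v$. Now $\int_Z|\alpha|^{-2}=\pi^2R^2$, so Cauchy--Schwarz and Lemma~\ref{lem:pde} give $|\int_Zg|^2\le4\pi^2R^6\int_Z\Delta$. By Lemma~\ref{lem:liouville}, $\Delta=0$ almost everywhere on $Z\times\CC$. As $R$ was arbitrary, $\cE=0$ almost everywhere on $\{|\beta|<|\alpha|\}$.

\paragraph{The moments vanish.}
Fix $v$ outside a null set, so that the integral in \eqref{eq:recursion} is zero for almost every $\alpha$. We prove $Q_{j,k}(\cdot,v)=0$ by induction on $m=j+k$. By \eqref{eq:recursion} and the induction hypothesis (which is not needed for $m=0$), we have $\partial_\alpha Q_{j,k}=0$. So $Q_{j,k}$ is an entire function of $\bar\alpha$. The bound in \eqref{eq:moments} holds for all $\alpha$, so $Q_{j,k}$ is a constant multiple of $\bar\alpha^{m+3}$. The parity in \eqref{eq:moments} forces the constant to be zero.

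Thus $\tilde g(\alpha,\cdot,v)$ is a continuous, compactly supported function that is orthogonal to all polynomials. It is therefore zero, and by continuity this holds for every $v$.
\end{proof}

\appendix

\section{Deferred proofs}

\subsection{The Steiner point of a set of nearly constant width}\label{app:deep}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
By translating, we may work in the family $\mathcal C$ of sets with $\st(K)=0$ and $\|h_K^e-1\|_1\le1$. If $K\in\mathcal C$ and $x\in K$, then $[0,x]\subseteq K$, so $h_K^e\ge\frac12|\ip x\cdot|$. Since $\|h_K^e\|_1\le2$, this bounds $|x|$ by a constant $C_1$. By the Blaschke selection theorem, $\mathcal C$ is compact in the Hausdorff metric.

The function $m(K):=\min_yh_K(y)$ is continuous and nonnegative on $\mathcal C$. Suppose $m(K)=0$, so that $\st(K)$ lies on a supporting hyperplane $H$. The Steiner point is the average of the maximizers of $\ip\cdot y$, so almost all of these lie in $H$. Thus $h_K=h_{K\cap H}$ and $K\subseteq H$. Then $h_K^e$ has a zero, and $\|h_K^e-1\|_1>0$.

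By compactness there is $r_0\in(0,1)$ with $\|h_K^e-1\|_1>r_0$ whenever $m(K)=0$. So $m$ has a positive minimum $c_1$ on the compact family $\{K\in\mathcal C:\|h_K^e-1\|_1\le r_0\}$.
\end{proof}

\subsection{Extending the derivative}\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
By Rademacher's theorem, $z\mapsto s(h_z)$ is differentiable at almost every $z$. Fix such a point, and let $X:=C^\infty(S^{d-1})$ with the norm $\|\cdot\|_p$. For $f\in X$ let $F(f)$ be the limit of the bounded sequence $m\,(s(h_z+f/m)-s(h_z))$, defined for large $m$, along a fixed free ultrafilter on the positive integers. Then $F:X\to\R^d$ is $L$-Lipschitz.

For $\xi\in\R^n$ we have $h_{z+\xi/m}=h_z+\frac1m\sum_i\xi_i\partial_{z_i}h_z+o(1/m)$ uniformly on the sphere. Since $s$ is Lipschitz, it follows that
\[
F\Big(\sum_i\xi_i\,\partial_{z_i}h_z\Big)=\sum_i\xi_i\,\partial_{z_i}s(h_z).
\]
In particular, $F$ is linear on the span $E$ of the functions $\partial_{z_i}h_z$.

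Every abelian group has an invariant mean, that is, a positive translation-invariant linear functional on bounded functions that fixes constants \cite{BL}. Applied coordinatewise to an $\R^d$-valued function, it gives a point in the closed convex hull of the range. Using means on $E$ and on $X$, define
\[
F_1(f):=\Mean_{e\in E}\big(F(f+e)-F(e)\big),\qquad Af:=\Mean_{x\in X}\big(F_1(f+x)-F_1(x)\big).
\]
The map $F_1$ is $L$-Lipschitz. By invariance and the linearity of $F$ on $E$, it satisfies $F_1(f+e)=F_1(f)+F(e)$ for $e\in E$. Hence $|Af|\le L\|f\|_p$ and $A=F$ on $E$. By invariance $A$ is additive, and being bounded it is linear.
\end{proof}

\subsection{The Liouville theorem}\label{app:liouville}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
The field $G(v):=\int_Zg(z,v)\,dz$ is Lipschitz, and $-\dv G=\int_Z\Delta\,dz$ almost everywhere. For any compactly supported Lipschitz function $\psi$ on $\R^2$,
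\[
\int\psi^2|G|^2\le-\kappa\int\psi^2\dv G=2\kappa\int\psi\,\ip{\nabla\psi}G .
\]
By Cauchy--Schwarz, $\int\psi^2|G|^2\le4\kappa^2\int|\nabla\psi|^2$. For $R>1$ take $\psi(v):=\min\{1,(2-\log|v|/\log R)_+\}$. This function equals $1$ on $\{|v|\le R\}$ and has $\int|\nabla\psi|^2=2\pi/\log R$. Letting $R\to\infty$ gives $G=0$. Hence $\int_Z\Delta\,dz=0$ for almost every $v$, and the lemma follows because $\Delta\ge0$.
\end{proof}

\end{document}
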